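\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title[A fibre theorem for multivalued functions]{A fibre theorem for multivalued functions and a Positivstellensatz without bounded polynomials}
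\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schm\"udgen's fibre theorem is extended from bounded polynomials to bounded multivalued functions with single-valued modulus. The fibres are then in general transcendental. As an application we determine which flat torus bundles over real curves have the moment property. In genus one this depends on the irrationality of a rotation number, and for irrational circle bundles we prove an exact Positivstellensatz. For instance, on the unbounded surface
$u_1v_2-u_2v_1=1$, $v_1^2+v_2^2=1+(u_1^2+u_2^2)^2$
in $\R^4$ all bounded polynomials are constant, and yet every positive polynomial is a sum of squares. In higher genus we obtain smooth surfaces without the moment property on which all curves have it and the sums of squares are not stable.
\end{abstract}

\maketitle

\textbf{Key words:} moment problem, Positivstellensatz, real algebraic geometry

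\section{Introduction}

For which finitely generated real algebras is every positive linear functional given by a measure? This question is posed in \cite[Section 3]{schm2017}, and there are two general tools for it. The fibre theorem of K.~Schm\"udgen \cite{schm2003}, \cite{schm2017} reduces it to the level sets of {\it bounded} polynomials. A theorem of C.~Scheiderer \cite{sch2005} gives a negative answer in dimension at least two if the cone of sums of squares is {\it stable}, that is, admits degree bounds; for curves see \cite{ps}. P.~Mondal and T.~Netzer \cite{mn} showed that a gap remains: there are sets without nonconstant bounded polynomials on which the usual proof of stability breaks down. Bounded polynomials also underlie the exact representation theorems on noncompact surfaces, such as those for the strip \cite{marshall2010}, for the cylinder \cite{sw} and for the algebras of the complex moment problem \cite{ss}.

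We show that the bounded functions in the fibre theorem may be {\it multivalued}, provided that their branches differ by constants of modulus one (Theorem \ref{fibre}). The fibres are then leaves of a foliation, and a single leaf can be dense. In Section \ref{bundles} this is used to decide the moment problem for all flat torus bundles over smooth real curves (Theorem \ref{class}). We obtain smooth noncompact varieties of every dimension which have the moment property and no nonconstant bounded polynomial. We also find an obstruction to the moment property which comes neither from stability nor from a subvariety (Corollary \ref{obstruction}).

In Section \ref{positiv} we pass from functionals to exact identities. On irrational circle bundles over a cubic curve, Schm\"udgen's Positivstellensatz \cite{schm1991} holds without any change, although only the constants are bounded (Theorem \ref{pos}). I know of no published example of a smooth variety of dimension at least two with these two properties. Section \ref{example} gives an explicit family of surfaces in $\R^4$. In this family the Positivstellensatz holds {\it exactly when there is no nonconstant bounded polynomial}, and the parameters for which it fails form a countable dense set (Theorem \ref{family}). The general characterization problem is not settled here, and the plane sets of \cite{mn} are outside the scope of the method.

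Several ideas are borrowed. Testing positivity with all unitary multipliers is familiar from function theory on multiply connected domains, see \cite{abrahamse}. The map $f\mapsto f_\chi$ below is the Floquet transform. The decomposition of functionals follows the pattern of \cite{schm2003}, and the use of totally real divisors goes back to \cite{sch2000}. The cylinder theorem of C.~Scheiderer and S.~Wenzel \cite{sw} is an essential ingredient of Section \ref{positiv}.

We use the following notation. Let $\cA$ be a finitely generated commutative real unital algebra, $\hat\cA$ its set of real characters and $\sum\cA^2$ its cone of sums of squares. The complexification $\cA_\C$ is a $*$-algebra, and $aa^*\in\sum\cA^2$ for $a\in\cA_\C$. For a preordering $\cT$ of $\cA$, let $\cK(\cT)$ be the set of points of $\hat\cA$ at which all elements of $\cT$ are nonnegative. We say that $\cT$ has the {\it strong moment property} (SMP) if each linear functional $L$ with $L(\cT)\subseteq[0,\infty)$ is integration against a positive measure on $\cK(\cT)$. By Haviland's theorem this means that each such $L$ is nonnegative on all $p\in\cA$ with $p\geq0$ on $\cK(\cT)$. The algebra $\cA$ has the {\it moment property} (MP) if $\sum\cA^2$ has (SMP). The unit circle is denoted by $\T$.

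\section{The fibre theorem for multivalued functions}\label{general}

In this section $\cT$ is a finitely generated preordering of $\cA$ and $\cK=\cK(\cT)$. We assume that $\cA$ is reduced. This is harmless, because positive functionals vanish on nilpotent elements. Our starting point is the following result.

\begin{thm}[{\cite[Theorem 3]{schm2017}}]\label{old}
Let $b_1,\dots,b_m\in\cA$ be bounded on $\cK$. Then $\cT$ has (SMP) if and only if $\cT+\sum_j(b_j-c_j)\cA$ has (SMP) for each value $c\in\R^m$ of $(b_1,\dots,b_m)$ on $\cK$.
\end{thm}

Some preparations are needed to formulate the extension. Generators $x_1,\dots,x_d$ of $\cA$ embed the set $X$ of complex points of $\cA$ into $\C^d$. Let $\ov X$ be its closure in $\PP^d(\C)$ and $\sigma$ the complex conjugation. Let $\Gamma$ be a finitely generated abelian group with dual group $\hat\Gamma$. By a {\it real covering} with group $\Gamma$ we mean the pull-back $\pi:Y\to\ov X$ of a principal $\Gamma$-covering of $\ov X/\sigma$. Then $Y$ is a complex space, and $\sigma$ lifts to an involution of $Y$ which commutes with $\Gamma$ and fixes each point over a real point.

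Let $\cO_n$ be the space of holomorphic sections of $\pi^*\cO(n)$. We regard them as functions on $\pi^{-1}(X)$ with poles of order at most $n$ at infinity. The union of these spaces is a $*$-algebra with $f^*(y)=\ov{f(\sigma y)}$.

\begin{dfn}
A {\rm multivalued function} with multiplier $\chi\in\hat\Gamma$ is an element $h\in\bigcup_n\cO_n$ such that $h\circ\gamma=\chi(\gamma)h$ for $\gamma\in\Gamma$. The space of these functions is denoted by $\cA_\chi$.
\end{dfn}

By GAGA, the multivalued functions with trivial multiplier are the elements of $\cA_\C$, and $\cA_\C\cap\cO_n$ has finite dimension. If $h\in\cA_\chi$, then $h^*\in\cA_{\ov\chi}$. Hence $hh^*\in\cA$, and $hh^*=|h|^2$ at real points. We call $h$ {\it bounded on $\cK$} if $hh^*$ is.

The role of the polynomials on $Y$ is played by functions which decrease rapidly along $\Gamma$. Fix a word length on $\Gamma$ and a relatively compact open set $W\subseteq Y$ with $\Gamma W=Y$. Let $\cS_n$ be the space of all $f\in\cO_n$ for which the seminorms
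\[
\sup_{\gamma\in\Gamma}\ \sup_{W}\ (1+|\gamma|)^k\,|f\circ\gamma|\,(1+\|x\|^2)^{-n/2},\qquad k\geq0,
\]
are finite. It does not depend on $W$. It is a nuclear Fr\'echet space, being a closed subspace of the rapidly decreasing families of holomorphic sections over $W$. The union $\cS(Y)=\bigcup_n\cS_n$ is a $*$-algebra, in general without unit, and it is invariant under multiplication by multivalued functions. A functional on $\cS(Y)$ is called continuous if it is continuous on each $\cS_n$.

Now let $h_j\in\cA_{\chi_j}$ for $j=1,\dots,m$, and let $\lambda\in\C^m$. Put $J=\{j:\lambda_j\neq0\}$, and let $Y_\lambda$ be the quotient of $Y$ by $\bigcap_{j\in J}\ker\chi_j$. This is the smallest covering on which the $h_j$, $j\in J$, are single-valued. The {\it fibre} $\cK_\lambda$ is the set of points of $Y_\lambda$ over $\cK$ at which the functions
\begin{align}\label{equations}
h_j-\lambda_j\quad(j\in J),\qquad h_jh_j^*\quad(j\notin J)
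\end{align}
vanish.

\begin{dfn}
A {\rm fibre functional} for $\lambda$ is a continuous hermitian linear functional $\ell$ on $\cS(Y_\lambda)$ which vanishes on all multiples of the functions (\ref{equations}) and satisfies $\ell(tff^*)\geq0$ for $t\in\cT$, $f\in\cS(Y_\lambda)$. The fibre over $\lambda$ has {\rm (SMP)} if $\ell(s)\geq0$ for each fibre functional $\ell$ and each $s=s^*\in\cS(Y_\lambda)$ which is nonnegative on $\cK_\lambda$.
\end{dfn}

\begin{thm}\label{fibre}
Let $h_1,\dots,h_m$ be multivalued functions which are bounded on $\cK$. The following are equivalent:\\
(i) $\cT$ has (SMP).\\
(ii) The fibre over $\lambda$ has (SMP) for each $\lambda\in\C^m$.
\end{thm}

If all $h_j$ belong to $\cA$, then $\cS(Y_\lambda)=\cA_\C$, all functionals are continuous, and the assertion reduces to Theorem \ref{old}.

The link between $\cS(Y)$ and $\cA$ is given by the series
\[
f_\chi=\sum_{\gamma\in\Gamma}\ov{\chi(\gamma)}\,f\circ\gamma\in\cA_\chi,\qquad \Tr f=\sum_{\gamma\in\Gamma}f\circ\gamma\in\cA_\C .
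\]
The trace is $\cA$-linear and maps $\cS_n$ continuously into $\cA_\C\cap\cO_n$. For $f\in\cS(Y)$, the map $\chi\mapsto f_\chi f_\chi^*$ is continuous with values in a finite-dimensional subspace of $\cA$. The orthogonality of characters gives
\begin{align}\label{parseval}
\Tr(ff^*)=\int_{\hat\Gamma}f_\chi f_\chi^*\,d\chi .
\end{align}

\begin{lem}\label{trace}
(i) There is an element $e\in\cS(Y)$ with $\Tr e=1$.\\
(ii) There are $e_N\in\cS(Y)$ and $c_N>0$ such that $c_N\Tr(e_Ne_N^*)\to1$ in a finite-dimensional subspace of $\cA$, and $se_Ne_N^*\to s$ in some $\cS_n$ for each $s\in\cS(Y)$.\\
(iii) Suppose that for a dense set of $\chi\in\hat\Gamma$ there exists $u\in\cA_\chi$ with $uu^*=1$. Then $\Tr(ff^*)\in\sum\cA^2$ for all $f\in\cS(Y)$.
\end{lem}

\begin{proof}
(i): Choose $n\geq 0$ with $H^1(\ov X,\cO(n))=0$. The homomorphisms $\chi:\Gamma\to\C^\times$ define a holomorphic family of flat line bundles $P_\chi$ on $\ov X$. By Grauert's base change theorem \cite[Chapter III]{bs}, the vanishing of $H^1$ implies that the function $1\in\cO_n$ extends to a holomorphic family of sections $a_\chi$ of $\cO(n)\otimes P_\chi$ for $\chi$ near $1$. Take a smooth function $\varphi$ on $\hat\Gamma$ with small support and $\varphi(1)=1$, and put $e=\int\varphi(\chi)a_\chi\,d\chi$. The translates $e\circ\gamma$ are the Fourier coefficients of the smooth map $\chi\mapsto\varphi(\chi)a_\chi$. Hence $e\in\cS_n$, and $\Tr e=1$ by Fourier inversion.

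(ii): Let $F_N$ be an increasing sequence of finite sets which exhausts $\Gamma$ and satisfies $|F_N\cap\gamma F_N|/|F_N|\to1$ for each $\gamma$. Put $e_N=\sum_{\gamma\in F_N}e\circ\gamma$. These sections are uniformly bounded and tend to $1$ uniformly on compact sets. This gives the second assertion. The first follows from
\[
\frac{\Tr(e_Ne_N^*)}{|F_N|}=\sum_\gamma\frac{|F_N\cap\gamma F_N|}{|F_N|}\Tr\big(e\cdot(e^*\circ\gamma)\big)\longrightarrow\Tr(e\Tr e^*)=1.
\]

(iii): For $\chi$ in the dense set we have $f_\chi u^*\in\cA_\C$, so $f_\chi f_\chi^*\in\sum\cA^2$. Let $\cC$ be the finite-dimensional convex cone generated by these elements. Its closure contains all $f_\chi f_\chi^*$ and hence $\Tr(ff^*)$. If a linear functional is nonnegative on $\cC$ and vanishes at $\Tr(ff^*)$, it vanishes on $\cC$ by (\ref{parseval}) and continuity. Thus $\Tr(ff^*)$ lies in the relative interior of $\ov\cC$, which is contained in $\cC$.
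\end{proof}

\noindent{\it Proof of the implication (ii)$\to$(i) of Theorem \ref{fibre}.}
By Theorem \ref{old} it suffices to prove (SMP) for $\cT_r=\cT+\sum_j(h_jh_j^*-r_j^2)\cA$, where $r_j\geq0$. Let $L$ be a $\cT_r$-positive functional, and let $p\in\cA$ be nonnegative on $\cK(\cT_r)$. We have to show that $L(p)\geq0$.

All points of the torus $\Theta=\{\lambda:|\lambda_j|=r_j\}$ give the same set $J$ and the same covering $Y_\lambda$, and we replace $Y$ by this covering. Then the characters $\chi_j$, $j\in J$, separate the points of $\Gamma$, so they generate a dense subgroup of $\hat\Gamma$. For $\chi$ in this subgroup there is a monomial $u$ in the functions $h_j/r_j$ and $h_j^*/r_j$ such that $uf_\chi\in\cA_\C$. Hence
\[
L(tf_\chi f_\chi^*)=L\big(t(uf_\chi)(uf_\chi)^*\big)\geq0\qquad\text{for }t\in\cT,\ f\in\cS(Y).
\]
By continuity and (\ref{parseval}), the continuous hermitian functional $\Lambda=L\circ\Tr$ satisfies $\Lambda(tff^*)\geq0$. It vanishes on the multiples of $h_jh_j^*-r_j^2$.

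On the Hilbert space defined by $\langle f,g\rangle=\Lambda(fg^*)$, the functions $h_j/r_j$, $j\in J$, act as commuting unitaries. Let $E$ be the corresponding spectral measure on $\Theta$. Fix $v\in\cS(Y)$ and put $\nu=\langle E(\cdot)v,v\rangle$. For $s\in\cS(Y)$ the measure $\langle E(\cdot)sv,v\rangle$ has a density $D_s\in L^1(\nu)$ of norm at most $\|sv\|\,\|v\|$. It is determined by
\begin{align}\label{density}
\int\varphi(\lambda,\ov\lambda)\,D_s(\lambda)\,d\nu(\lambda)=\Lambda\big(\varphi(h,h^*)\,svv^*\big)
\end{align}
for all polynomials $\varphi$ in the variables with index in $J$. The functions $|\varphi|^2$ are dense in the nonnegative continuous functions on $\Theta$. Therefore (\ref{density}) gives
\begin{align}\label{relations}
D_{s^*}=\ov{D_s},\quad D_{tss^*}\geq0,\quad D_{h_js}=\lambda_jD_s\ (j\in J),\quad D_{h_jh_j^*s}=0\ (j\notin J).
\end{align}

The map $s\mapsto D_s$ from $\cS_n$ to $L^1(\nu)$ is continuous. Every continuous map from a nuclear space to a Banach space is nuclear \cite[Theorem 50.1]{treves}. Thus $D_s=\sum_i\alpha_i(s)g_i$, where the functionals $\alpha_i$ are equicontinuous and $\sum_i\|g_i\|_{L^1}<\infty$. For almost all $\lambda$ the series $\ell_\lambda=\sum_ig_i(\lambda)\alpha_i$ defines a continuous functional on $\cS_n$. The spaces $\cS_n$ are separable and $\cT$ is finitely generated. Hence, outside one null set, these functionals are compatible for different $n$, and by (\ref{relations}) they are fibre functionals.

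Assumption (ii) now gives $\ell_\lambda(pe_Ne_N^*)\geq0$ almost everywhere. By integration we obtain $\Lambda(pe_Ne_N^*vv^*)\geq0$, and in the limit $\Lambda(pvv^*)\geq0$. This holds for each $v$. Taking $v=e_N$ we conclude that $L(p)=\lim c_N\Lambda(pe_Ne_N^*)\geq0$. \hfill$\Box$

\medskip

\noindent{\it Proof of the implication (i)$\to$(ii) of Theorem \ref{fibre}.}
Fix $\lambda$ and replace $Y$ by $Y_\lambda$. Let $\ell$ be a fibre functional and $v\in\cS(Y)$. The functional $L(a)=\ell(avv^*)$ on $\cA$ is $\cT$-positive, so it has a representing measure $\mu$ on $\cK$. Since $L$ annihilates $(h_jh_j^*-|\lambda_j|^2)^2$, we have $|h_j|=|\lambda_j|$ almost everywhere. Let $\tilde\mu$ be the $\Gamma$-invariant lift of $\mu$ to $\pi^{-1}(\cK)$. Each $f\in\cS(Y)$ is $\tilde\mu$-integrable, because $\sum_\gamma|f\circ\gamma|$ is bounded by a polynomial, and
\begin{align}\label{unfold}
\int f\,d\tilde\mu=L(\Tr f)=\sum_\gamma\ell\big((f\circ\gamma)vv^*\big)
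\end{align}
with an absolutely convergent series.

Let $s=s^*\in\cS(Y)$ be nonnegative on $\cK_\lambda$. We apply (\ref{unfold}) to $f=\varphi_N(h)s$, where
\[
\varphi_N(z)=\prod_{j\in J}\frac1N\sum_{k=0}^{N-1}(z_j/\lambda_j)^k .
\]
The term with index $\gamma$ is then $\varphi_N\big((\chi_j(\gamma)\lambda_j)_j\big)\,\ell((s\circ\gamma)vv^*)$. The first factor is bounded by $1$. It equals $1$ for $\gamma=1$ and tends to $0$ otherwise. Dominated convergence on both sides yields
\[
\ell(svv^*)=\int_{\cK_\lambda}s\,d\tilde\mu\geq0 .
\]
Setting $v=e_N$ and passing to the limit we get $\ell(s)\geq0$. \hfill$\Box$

\section{Torus bundles over real curves}\label{bundles}

Let $\ov C$ be a smooth projective irreducible real curve of genus $g$ which has real points. We identify it with its set of complex points. Let $D$ be a nonempty finite $\sigma$-invariant subset, and let $\cR$ be the real coordinate algebra of $\ov C\setminus D$. The quotient $\ov C/\sigma$ is a surface with boundary, and its fundamental group $\Pi$ is free of rank $g$. The map $\pi_1(\ov C)\to\Pi$ is surjective.

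We fix characters $\chi_1,\dots,\chi_m:\Pi\to\T$. Let $\tilde C\to\ov C$ be the connected real covering with group $\Gamma=\Pi/\bigcap_j\ker\chi_j$. On $Y=\tilde C\times(\PP^1)^m$ we define
\[
\gamma(y,h_1,\dots,h_m)=(\gamma y,\chi_1(\gamma)h_1,\dots,\chi_m(\gamma)h_m),\qquad \sigma(y,(h_j))=(\sigma y,(1/\ov{h_j})).
\]
The quotient $\ov X=Y/\Gamma$ is a smooth projective real variety. The fibres over $D$ and the sets $\{h_j=0\}$, $\{h_j=\infty\}$ together support an ample divisor. Their complement $X$ is the {\it flat torus bundle} with characters $\chi_j$. Its coordinate algebra $\cA$ is the hermitian part of
\[
\cA_\C=\bigoplus_{k\in\Z^m}\cR_{\chi^{-k}}\,h^k,\qquad h_j^*=h_j^{-1}.
\]
The set $\hat\cA$ is a bundle with fibre $\T^m$ over the real points of $\ov C\setminus D$.

\begin{thm}\label{class}
The algebra $\cA$ has (MP) if and only if one of the following holds:\\
(a) $D$ contains a nonreal point.\\
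(b) $g=0$.\\
(c) $g=1$ and some $\chi_j$ has infinite order.
\end{thm}

Suppose that all points of $D$ are real. If $f\in\cA$ is bounded on $\hat\cA$, so are its Fourier coefficients. They have therefore no poles, and they are constant by the maximum principle. Hence
\begin{align}\label{bounded}
\text{the bounded elements of $\cA_\C$ are spanned by the $h^k$ with $\chi^k=1$.}
\end{align}
For multiplicatively independent characters, case (c) thus gives varieties of dimension $m+1$ with (MP) on which only the constants are bounded.

\begin{lem}\label{torsion}
Suppose that all points of $D$ are real, and let $\eta$ be a character of $\Pi$ of order two. There is a nonzero $s\in\cR_\eta$ with the following property: if $ss^*=\sum_if_if_i^*$ with characters $\psi_i$ of $\Pi$ and nonzero $f_i\in\cR_{\psi_i}$, then $\psi_i=\eta$ for all $i$.
\end{lem}

\begin{proof}
We argue as in \cite[Section 2]{sch2000}. Fix $\infty\in D$. The classes of real divisors of degree zero form a compact Lie group. The classes $P_1+\dots+P_n-n\infty$ with real points $P_i$ form a subsemigroup with nonempty interior, hence an open subgroup. It contains all classes $Q+\sigma Q-2\infty$, since these lie in the identity component. So it is the whole group.

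We apply this to the divisor of a nonzero hermitian element of $\cR_\eta$. After multiplication by a rational function we obtain $s\in\cR_\eta$ which has only real zeros. If $ss^*=\sum f_if_i^*$, then $|f_i|\leq|s|$ at real points, so $f_i/s$ has no poles. Its modulus is single-valued on $\ov C$. Therefore $f_i/s$ is constant and $\psi_i=\eta$.
\end{proof}

\noindent{\it Proof of Theorem \ref{class}.}
In case (a) there is a nonconstant function in $\cR$ which has only nonreal poles. It is bounded and its fibres in $\hat\cA$ are compact. So (MP) follows from Theorem \ref{old} and the compact case \cite{schm1991}. From now on all points of $D$ are real.

We apply Theorem \ref{fibre} to the coordinates $h_j$. Since $h_jh_j^*=1$, there are no nonzero fibre functionals unless $\lambda\in\T^m$. The algebra $\cS(Y)$ consists of the Laurent polynomials in $h$ with coefficients in $\cS(\tilde C)$. For $\lambda\in\T^m$, the substitution $h=\lambda$ identifies the fibre with the real points of $\tilde C$ outside the preimage of $D$. Hence $\cA$ has (MP) if and only if
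\begin{itemize}
\item[$(*)$] each continuous hermitian functional on $\cS(\tilde C)$ which is nonnegative on all $ff^*$ is nonnegative on all hermitian elements that are nonnegative at real points.
\end{itemize}
If $g=0$, then $\cS(\tilde C)=\cR_\C$ and $\cR$ is a localization of a polynomial ring in one variable, so $(*)$ holds. In case (c), a single character of infinite order defines the same covering $\tilde C$. Thus it suffices to treat $m=1$, which is done in Theorem \ref{pos}(ii) below.

Conversely, assume $(*)$. Let $\cC\subseteq\cR$ be the convex cone generated by all $ff^*$ with $f\in\cR_\chi$, $\chi\in\hat\Gamma$. We show that $\cC$ is closed in the finest locally convex topology. If $\sum f_if_i^*$ has poles of order at most $2n$, the $f_i$ have poles of order at most $n$, because $D$ is real. By Montel's theorem and the compactness of $\hat\Gamma$, the elements $ff^*$ for such $f$ of norm one form a compact set. Its convex hull is compact and does not contain $0$. So $\cC$ has a closed intersection with each finite-dimensional subspace. Since $\cR$ has countable dimension, $\cC$ is closed \cite[Section 3.6]{marshall}.

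Let $L$ be a functional which is nonnegative on $\cC$, and let $p\in\cR$ be nonnegative. By (\ref{parseval}), condition $(*)$ applies to $L\circ\Tr$. Hence $L(p)=\lim c_NL(\Tr(pe_Ne_N^*))\geq0$. It follows that $p\in\cC$. By Lemma \ref{torsion}, each character of $\Pi$ of order two belongs to $\hat\Gamma$. Thus $\hat\Gamma$ has at least $2^g$ elements of order at most two.

Now let $\Gamma'$ be a torsion-free subgroup of finite index in $\Gamma$. Then $\tilde C$ is also a real covering of the curve $\tilde C/\Gamma'$, whose points over $D$ are real, and the algebra $\cS(\tilde C)$ is unchanged. The preceding argument shows that the genus of this curve is at most the rank of $\Gamma'$, that is,
\[
1+[\Gamma:\Gamma'](g-1)\leq\operatorname{rank}\Gamma .
\]
If $\Gamma$ is finite, this forces $g=0$. If $\Gamma$ is infinite, then $g\geq1$ and the index can be arbitrarily large, so $g=1$ and (c) holds. \hfill$\Box$

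\medskip

The next corollary shows that bounded polynomials, stability and subvarieties do not distinguish the cases $g=1$ and $g\geq2$.

\begin{cor}\label{obstruction}
Let $m=1$, let $\chi=\chi_1$ have infinite order, and let all points of $D$ be real. Then the smooth surface $X$ has the following properties.\\
(i) Each bounded element of $\cA$ is constant.\\
(ii) $\sum\cA^2$ is not closed, and hence not stable.\\
(iii) $\cA/\cI$ has (MP) for each nonzero ideal $\cI$.\\
(iv) $\cA$ has (MP) if $g=1$, but not if $g\geq2$.
\end{cor}

\begin{proof}
Assertions (i) and (iv) follow from (\ref{bounded}) and Theorem \ref{class}.

(ii): Since $\Gamma$ is infinite, $\hat\Gamma$ contains an element $\eta$ of order two. It is not a power of $\chi$. Take $s$ from Lemma \ref{torsion}. If $ss^*$ were in $\sum\cA^2$, the coefficient of $h^0$ would give a representation $ss^*=\sum f_if_i^*$ whose multipliers are powers of $\chi$. This is impossible. On the other hand, $f=es$ satisfies $f_\eta=s$, and $f_{\chi^k}f_{\chi^k}^*\in\sum\cA^2$ tends to $ss^*$ as $\chi^k\to\eta$. So the cone is not closed. A stable preordering with a Zariski dense set $\cK$ in a reduced algebra is closed, see \cite{ps} or \cite[Section 4.1]{marshall}.

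(iii): By \cite[Proposition 4]{schm2017} we can replace $\cI$ by its real radical. Its zero set $V$ then consists of finitely many points and irreducible real curves $V_i$. The closure of $V_i$ meets $\{h=0\}\cup\{h=\infty\}$. Indeed, otherwise $h$ would be locally constant on its normalization by the maximum principle. Then $V_i$ would dominate $\ov C$, and $\chi$ would have finite order.

So $V_i$ has a nonreal point at infinity. By the Riemann--Roch theorem its normalization carries a nonconstant real function which has poles only at this point and its conjugate, and which vanishes to high order over the singular points of $V$. This function extends by zero to a bounded element of $\cA/\cI$. The common fibres of these elements are finite, and Theorem \ref{old} gives (MP).
\end{proof}

\section{A Positivstellensatz without bounded polynomials}\label{positiv}

Throughout this section $g=m=1$, all points of $D$ are real, and $\chi_1$ has infinite order.

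\begin{thm}\label{pos}
(i) Let $p\in\cA$ be nonnegative on $\hat\cA$. If the zero set of $p$ in $X$ has an irreducible component with only finitely many real points, then $p\in\sum\cA^2$.\\
(ii) $\cA$ has (MP).\\
(iii) If $D$ is a single point, each $p\in\cA$ with $p>0$ on $\hat\cA$ belongs to $\sum\cA^2$.
\end{thm}

By Corollary \ref{obstruction}(ii), the condition on the zero set in (i) cannot be omitted. The plan of the proof is to approximate $p$ by nonnegative rational functions on long pieces of the covering, and to apply the following result to them.

\begin{thm}[{\cite[Theorem 2]{sw}}]\label{cylinder}
Each nonnegative polynomial function on the cylinder $\R\times\T$ is a sum of squares of polynomial functions.
\end{thm}

By \cite[Section V.2]{silverman} we can write $\ov C=\C^\times/q^\Z$, where $q$ is real, $0<|q|<1$ and $\sigma(w)=\ov w$. Then $\tilde C=\C^\times$, and $\Gamma$ is generated by
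\[
\gamma(w,h)=(qw,\tau h),
\]
where $\tau\in\T$ is not a root of unity. The set of real points of $Y$ is $Y_\R=\R^\times\times\T$, and we give it the invariant metric $|dw/w|^2+|dh/h|^2$. A point $\xi=(w_\xi,h_\xi)$ has {\it level} $l(\xi)=j$ if $|q|^{j+1}<|w_\xi|\leq|q|^j$. The function
\[
\theta(w)=\prod_{j\geq0}(1-q^jw)\prod_{j\geq1}(1-q^j/w)
\]
has simple zeros on $q^\Z$ and satisfies $\theta(qw)=-w^{-1}\theta(w)$.

For $\Omega\subseteq\Z$ and $d\geq1$, let $\cM_d(\Omega)$ be the space of Laurent polynomials in $h$ whose coefficients are meromorphic on $\C^\times$, with poles only on $q^\Omega$ and of order at most $d$. Put
\[
\|f\|_j=\max\{|f(w,h)|:|w|=|q|^{j+1/2},\ |h|=1\}.
\]
We call $f$ {\it rapidly decreasing} if the sequence $(\|f\|_j)_{j\in\Z}$ is. Near $\xi\in Y_\R$ we use the coordinates $x,y$ given by $w=w_\xi(1+x)$ and $h=h_\xi e^{iy}$. For $f\in\cM_d(\Omega)$ let $\tilde f=x^df$ if $w_\xi\in q^\Omega$, and $\tilde f=f$ otherwise. The {\it $N$-jet} of $f$ at $\xi$ is the family of derivatives $\partial_x^\alpha\partial_y^\beta\tilde f(0)$ with $\alpha,\beta<N$. Suppose that the degree in $h$ is bounded and that $\xi$ runs through finitely many $\gamma$-orbits. By the maximum principle, $\tilde f$ and its derivatives of any fixed order are then $O(\|f\|_{l(\xi)-1}+\|f\|_{l(\xi)+1})$ on a neighbourhood of $\xi$ of fixed size.

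Since $\tau$ is not a root of unity, distinct points of an orbit lie on distinct fibres of $h$. This allows us to interpolate jets of any order without raising the order of the poles.

\begin{lem}\label{interpolation}
Let $\Xi\subseteq Y_\R$ be a finite union of $\gamma$-orbits and $d,N\geq1$. There are constants $n_0,k_0,C$ with the following property. Let $\Omega\subseteq\Z$ be a union of intervals with at least $n_0$ elements each. Let $\Xi'\subseteq\Xi$ be a set of points whose levels have distance at most $N$ from $\Omega$, and let $(v_\xi)_{\xi\in\Xi'}$ be a bounded family of $N$-jets. Then there exists $f\in\cM_d(\Omega)$ which has these jets, is a polynomial in $h$ of degree at most $k_0$, and satisfies
\begin{align}\label{decay}
\|f\|_j\leq C\sum_{\xi\in\Xi'}|q|^{|j-l(\xi)|/2}\,|v_\xi| .
\end{align}
If $\Omega$ is finite, the coefficients of $f$ are rational and vanish at $0$ and $\infty$.
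\end{lem}

\begin{proof}
Call two points of $\Xi$ related if they have the same coordinate $h$. Each orbit contains at most one point related to $\xi$, and the levels of related points differ by a bounded amount. Let $n_0$ be large. For $\xi\in\Xi'$ and $\alpha<N$ we choose a rational function $r_{\xi,\alpha}(w)\in\cM_d(\Omega)$ which vanishes at $0$ and $\infty$, has the $N$-jet of $x^\alpha$ at $\xi$, and has zero jets at the other points related to $\xi$. We allow only the poles $q^j$ with $j\in\Omega$ and $|j-l(\xi)|\leq n_0+N$. There are at least $n_0$ of them, so this is possible by Hermite interpolation. Up to the action of $\gamma$ only finitely many functions $r_{\xi,\alpha}$ are needed.

For an integer $M\geq1$ and $0\leq k<N$ put
\[
u_k(z)=\frac1M\sum_{j=kM}^{(k+1)M-1}z^j,\qquad f_{\xi,\alpha,k}(w,h)=r_{\xi,\alpha}(w)\,u_k(h/h_\xi).
\]
For the moment we rescale all jets by replacing $\partial_y$ by $M^{-1}\partial_y$. The rescaled derivative of order $\beta$ of $u_k$ at $z\in\T$ is $M^{-1}\sum_j(ij/M)^\beta z^j$. It is bounded by $N^\beta$. If $z\neq1$, it tends to $0$ as $M\to\infty$ by partial summation. If $z=1$, it tends to $\int_k^{k+1}(it)^\beta dt$. These integrals form an invertible $N\times N$ matrix, because a nonzero real polynomial of degree less than $N$ cannot have a zero in each of $N$ disjoint intervals.

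Let $J_{\xi'\xi}$ be the matrix of the rescaled jets at $\xi'$ of the functions $f_{\xi,\alpha,k}$. For large $M$ the blocks $J_{\xi\xi}$ have uniformly bounded inverses. For distinct related points we have $J_{\xi'\xi}=0$. In all other cases
\[
\|J_{\xi'\xi}\|\leq C'\,|q|^{|l(\xi)-l(\xi')|}\,\varepsilon_M(h_{\xi'}/h_\xi),
\]
where $C'$ is independent of $M$, $\Omega$ and $\Xi'$, $0\leq\varepsilon_M\leq1$, and $\varepsilon_M(z)\to0$ for $z\neq1$. For a given difference of levels only finitely many quotients $h_{\xi'}/h_\xi$ occur. Hence the off-diagonal part of $J=(J_{\xi'\xi})$ tends to zero, uniformly in $\Omega$ and $\Xi'$, in the Banach algebra norm
\[
\sup_{\xi'}\sum_\xi|q|^{-|l(\xi)-l(\xi')|/2}\,\|J_{\xi'\xi}\| .
\]
We fix $M$ so large that the Neumann series gives a uniform bound for $J^{-1}$ in this norm. Let $f$ be the combination of the $f_{\xi,\alpha,k}$ whose coefficients are obtained by applying $J^{-1}$ to the rescaled jets $v_\xi$. Since $\|f_{\xi,\alpha,k}\|_j=O(|q|^{|j-l(\xi)|})$, this series converges and satisfies (\ref{decay}). We can take $k_0=NM$.
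\end{proof}

The following proposition is the main step.

\begin{prop}\label{main}
Let $p=p^*\in\cM_{2d}(\Z)$ be $\gamma$-invariant, where $d\geq1$. Suppose that $\theta^{2d}p$ is nonnegative on $Y_\R$ and that its zero set $\Xi$ in $Y_\R$ is a finite union of orbits. Then $p$ is a finite sum of elements $\Tr(ff^*)$ with rapidly decreasing $f\in\cM_d(\Z)$.
\end{prop}

\begin{proof}
By the \L ojasiewicz inequality there is an integer $\nu\geq1$ such that $\theta^{2d}p\geq c\dist(\cdot,\xi)^{2\nu}$ near each $\xi\in\Xi$, for some $c>0$. Let $\cN$ be the set of rapidly decreasing $f\in\cM_d(\Z)$ such that $|f|^2=O(p)$ on $Y_\R$ near each point of $\Xi$. It is a module over $\C[h,h^{-1}]$, and it contains all rapidly decreasing $f\in\cM_d(\Z)$ whose $\nu$-jets on $\Xi$ vanish. Let $\cC$ be the convex cone generated by the elements $\Tr(ff^*)$, $f\in\cN$. We shall prove that $p\in\cC$.

Each element of $\cC$ is bounded on $Y_\R$ by a multiple of $p$. Indeed, let $f\in\cN$ and $\xi\in\Xi$. The Taylor polynomials of degree less than $\nu$ of $\theta^d\cdot(f\circ\gamma^j)$ at $\xi$ lie in the finite-dimensional space of those which are $O((\theta^{2d}p)^{1/2})$. Their coefficients, and the constants in the estimates of the remainders, are rapidly decreasing in $j$. Summation over $j$ gives the bound near $\xi$, and $Y_\R/\Gamma$ is compact.

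\smallskip

{\it Step 1. There exists $p_0\in\cC$ such that for each $a\in\cC$ we have $tp_0-a\in\cC$ for some $t>0$.}

Take $k_0$ from Lemma \ref{interpolation} with $N=\nu$. Let $\cN_0$ be the set of elements of $\cN$ which are polynomials in $h$ of degree at most $k_0+1$. Let $f\in\cN$, and let $c(w)h^k$ be its highest term. By Lemma \ref{interpolation} with $\Omega=\Z$, we can subtract from $c(w)h^{k_0+1}$ a rapidly decreasing polynomial of degree at most $k_0$ with the same $\nu$-jets on $\Xi$. The result $f'$ lies in $\cN_0$, and $f-h^{k-k_0-1}f'$ has a lower highest term. We repeat this as long as the highest and lowest exponents differ by more than $k_0+1$. This gives $f=\sum_{i=1}^sh^{k_i}f_i$ with $f_i\in\cN_0$. By Lagrange's identity,
\[
s\sum_i\Tr(f_if_i^*)-\Tr(ff^*)\in\cC .
\]
The elements $\Tr(ff^*)$ with $f\in\cN_0$ generate a finite-dimensional cone. Any point $p_0$ of its relative interior has the required property.

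\smallskip

{\it Step 2. The element $p$ is the limit of a sequence in $\cC$ which lies in a finite-dimensional space.}

Let $n$ be large and $\Omega=\{-n,\dots,n\}$. Let $\Xi_0$ be the set of points of $\Xi$ with level in $\Omega$, and $\Xi_1=\Xi\setminus\Xi_0$. The functions constructed below depend on $n$, but all constants are independent of $n$. For a $\gamma$-invariant function $a$ we write $f\sim a$ if the exponents of $h$ in $f$ are bounded and there is a $\kappa\in(0,1)$ such that
\[
\|f-a\|_j=O(\kappa^{n-|j|})\ \text{ for }|j|\leq n,\qquad\|f\|_j=O(\kappa^{|j|-n})\ \text{ for }|j|>n .
\]
In this case $(2n+1)^{-1}\Tr f\to a$. By (\ref{decay}), the interpolation of jets of size $O(\kappa^{|n-|l(\xi)||})$ produces a function $f\sim0$. Put $\psi(w)=(1-w)^{-1}$ and $\varphi_n(w)=\psi(q^nw)-\psi(q^{-n}w)$. The poles of $\varphi_n$ are $q^{\pm n}$, and $\varphi_n\sim1$.

First we truncate $p$. The invariant elements of $\cM_{2d}(\Z)$ of the form $c(w)h^k$ form a space of dimension $2d$. The trace of $h^kw(w-1)^{-i}$, $2\leq i\leq2d$, has a pole of exact order $i$ at $w=1$. The trace of $h^k(\psi(w)-\psi(w/q))$ has a simple pole if $k\neq0$ and equals $1$ if $k=0$. So these traces form a basis. Hence $p=\Tr r$ for some $r\in\cM_{2d}(\{0,1\})$ whose coefficients are rational and vanish at $0$ and $\infty$. The sum $G_0=\sum_{j=-n}^{n-1}r\circ\gamma^{-j}$ lies in $\cM_{2d}(\Omega)$, and $G_0\sim p$. We correct it by Lemma \ref{interpolation} so that its $2\nu$-jets on $\Xi_0$ are those of $p$, and take the hermitian part. This gives $G=G^*\in\cM_{2d}(\Omega)$ with $G\sim p$.

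Next we make $G$ nonnegative. On $Y_\R$ we define
\[
\Delta=\min\{1,\dist(\cdot,\Xi_0)\}^{\nu}\,\min\{1,\dist(\cdot,q^\Omega\times\T)\}^{-d}.
\]
On the levels $|j|\leq n-2$ we have $p\geq c\Delta^2$ with $c>0$, and $|G-p|\leq C\kappa^{n-|j|}\Delta^2$. So there is a constant $b$ such that $G\geq0$ on the levels $|j|\leq n-b$. Moreover,
\begin{align}\label{lower}
G\geq-C\Delta^2\quad\text{on }Y_\R .
\end{align}
Near $\Xi_0$ this follows from $G\geq G-p$ and the condition on the jets. Elsewhere it holds because the norms $\|G\|_j$ are bounded.

We correct $1-\varphi_n$ by Lemma \ref{interpolation} to a function $f_0\in\cM_d(\Omega)$ whose $\nu$-jets on $\Xi_0$ vanish. Then $1-f_0\sim1$. After enlarging $b$ we have $|f_0|\geq1/2$ on the levels $|j|\geq n+b$.

The remaining levels are contained in $\gamma^nB\cup\gamma^{-n}B$ for a fixed compact set $B\subseteq Y_\R$. Let $z\in B$, fix a sign and put $z_n=\gamma^{\pm n}z$. We apply Lemma \ref{interpolation} to the union of $\Xi$ and the orbit of $z$, with $\Xi'=\Xi_0\cup\{z_n\}$ and a sufficiently large $N>\nu$. If $z_n\notin\Xi_0$, we prescribe the jet of $1$ at $z_n$. If $z_n\in\Xi_0$, we construct two functions with the jets of $x^\nu$ and $y^\nu$ at $z_n$. All other jets are taken to be zero. The resulting functions $f\in\cM_d(\Omega)$ satisfy $f\sim0$. As their derivatives are uniformly bounded, the sum of their squared moduli is at least $c\Delta^2$ on a neighbourhood of $z_n$ of fixed size.

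By the compactness of $B$, finitely many such functions $f_1,\dots,f_s$, with $s$ independent of $n$, give $\sum_{i=0}^s|f_i|^2\geq c\Delta^2$ on all levels $|j|>n-b$. By (\ref{lower}),
\[
R=G+C'\sum_{i=0}^sf_if_i^*
\]
is nonnegative on $Y_\R$ for a suitable constant $C'$. The coefficients of $R$ are rational in $w$ and finite at $0$ and $\infty$, and $R=O(p)$ near each point of $\Xi_0$. We apply Theorem \ref{cylinder} to $R\prod_{j\in\Omega}(w-q^j)^{2d}$. It gives $R=\sum_ir_i^2$ with hermitian $r_i\in\cM_d(\Omega)$ whose coefficients are rational. They are finite at $0$ and $\infty$, since $r_i^2\leq R$.

Finally we take care of the points of $\Xi_1$. We correct $\varphi_{n+1}$ by Lemma \ref{interpolation} to a function $\zeta\in\cM_d(\Z\setminus\Omega)$ whose $\nu$-jets on $\Xi_1$ vanish. Then $\zeta\sim1$. The functions $r_i$ and $\zeta$ have no common poles, so $r_i\zeta$ is a rapidly decreasing element of $\cM_d(\Z)$. We have $|r_i\zeta|^2=O(p)$ near $\Xi_0$ because $r_i^2\leq R$, and near $\Xi_1$ by the choice of $\zeta$. Thus $r_i\zeta\in\cN$ and $\Tr(R\zeta\zeta^*)\in\cC$. Since $R\zeta\zeta^*\sim p$, the elements $(2n+1)^{-1}\Tr(R\zeta\zeta^*)$ tend to $p$. Their pole orders and their exponents of $h$ are bounded, so they lie in a finite-dimensional space. No bound for the degrees of the $r_i$ in $h$ is needed here.

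\smallskip

{\it Step 3.} Choose $\varepsilon>0$ such that $p'=p-\varepsilon p_0$ satisfies $p/2\leq p'\leq p$. Then $p'$ fulfils the assumptions of the proposition and defines the same cone $\cC$. By Step 2 it is the limit of elements $p_n\in\cC$ which span a finite-dimensional space $V$. By Step 1 we have $\varepsilon p_0+v\in\cC$ for all sufficiently small $v\in V$. Therefore $p=p_n+(\varepsilon p_0+p'-p_n)\in\cC$ for large $n$.
\end{proof}

\noindent{\it Proof of Theorem \ref{pos}.}
(i): Let $F$ be a product of functions $\theta(w/a)$, with real representatives $a$ of points of $D$, such that $F^2p$ has no poles. Then $F^2p$ defines an effective divisor on the algebraic $\C^\times$-bundle $U=(\C^\times\times\C^\times)/\Gamma$ over $\ov C$. Since $F^2p\geq0$, each component with infinitely many real points has even multiplicity. So the divisor is $2Z+Z'$, where $Z$ is $\sigma$-invariant and $Z'$ has finitely many real points. By assumption, $Z'\neq0$.

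Each algebraic line bundle on $U$ comes from $\ov C$, and each line bundle on $\ov C$ has a factor of automorphy $cw^j$. Hence $Z$ is the divisor of a Laurent polynomial $t$ in $h$ with holomorphic coefficients such that $(t/F)\circ\gamma=cw^d\,t/F$ for some $c\in\C^\times$ and $d\in\Z$. The quotient $P=F^2p/(tt^*)$ is again such a Laurent polynomial. It is nonnegative on $Y_\R$, its divisor is $Z'$, and
\[
P\circ\gamma=|c|^{-2}w^{-2d}P .
\]
For $d<0$ this equation has no nonzero solution. For $d=0$ it allows only monomials $w^jh^k$ with $q^j\tau^k=|c|^{-2}$. Then $k=0$ and $j$ is unique, so $P$ has no zeros, contrary to $Z'\neq0$. Thus $d\geq1$.

Choose $a>0$ with $a^d|c|=1$, and put
\[
p_1=P\,\theta(w/a)^{-2d},\qquad s=t\,\theta(w/a)^d/F .
\]
Then $p_1$ is invariant, $s$ has a constant multiplier of modulus one, and $p=ss^*p_1$. Proposition \ref{main}, applied in the variable $w/a$, gives $p_1=\sum_i\Tr(f_if_i^*)$. The factor $\theta(w/a)^d$ cancels the poles of $f_i$, so $sf_i\in\cS(Y)$. Hence $p=\sum_i\Tr\big((sf_i)(sf_i)^*\big)$. The powers of $h$ satisfy the assumption of Lemma \ref{trace}(iii), and we conclude that $p\in\sum\cA^2$.

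(ii): Let $p\in\cA$ be nonnegative and nonconstant. It omits only finitely many values on $X$. By (i), $p+\varepsilon\in\sum\cA^2$ for all but finitely many $\varepsilon>0$. So $L(p)\geq0$ for each positive functional $L$.

(iii): If $p$ has a zero in $X$, then (i) applies. Otherwise $p$ is a unit of the graded domain $\cA_\C$ and hence homogeneous. Being hermitian, it is a unit of $\cR$. Since $D$ is a single point, $p$ is a positive constant. \hfill$\Box$

\section{Application to a family of surfaces in $\R^4$}\label{example}

For $b\geq0$ let $\cA_b$ be the quotient of $\R[u_1,u_2,v_1,v_2]$ by the relations
\[
u_1v_2-u_2v_1=1,\qquad v_1^2+v_2^2=(u_1^2+u_2^2)^2+b .
\]
Its character set is a smooth unbounded surface in $\R^4$.

\begin{thm}\label{family}
The following are equivalent:\\
(i) $\cA_b$ has (MP).\\
(ii) Each element of $\cA_b$ which is positive on $\hat\cA_b$ is a sum of squares.\\
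(iii) Each element of $\cA_b$ which is bounded on $\hat\cA_b$ is constant.\\
(iv) The point $(0,1)$ has infinite order on the elliptic curve $y^2=x^3+bx+1$.\\
These conditions hold for $b=1$. The set of $b$ for which they fail is countable and dense in $[0,\infty)$.
\end{thm}

\begin{proof}
Let $\ov C$ be the elliptic curve $y^2=x^3+bx-1$ and $D$ its point at infinity. Its real locus is connected, and $x>0$ on its affine part. So $\ov C=\C^\times/q^\Z$ with $q<0$, where $w=1$ corresponds to $D$. Let $w_0$ represent the point $(0,i)$. The zeros of $x$ are $(0,\pm i)$, so $|w_0|^2\in q^\Z$ by Abel's theorem. Since $q<0$, we can assume that $|w_0|=1$.

Let $\cA$ be the algebra of the flat circle bundle whose character has the value $\tau=w_0^{-1}$ on the generator $w\mapsto qw$. We define
\[
u=c\,\frac{\theta(w/w_0)}{\theta(w)}\,h,\qquad v=\frac{y+i}{x}\,u .
\]
Both functions are invariant and have poles only over $D$, so they belong to $\cA_\C$. The nonnegative functions $uu^*$ and $x$ have the same divisor, and we choose $c>0$ such that they are equal. Then
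\[
uu^*=x,\qquad u^*v=y+i,\qquad vv^*=(y^2+1)/x=x^2+b .
\]
Hence $u_1+iu_2\mapsto u$, $v_1+iv_2\mapsto v$ defines a $*$-homomorphism $(\cA_b)_\C\to\cA_\C$. It respects the gradings in which $u,v$ have degree $1$ and $u^*,v^*$ have degree $-1$. The degree zero part of $(\cA_b)_\C$ is generated by $uu^*$ and $u^*v-i$, which satisfy the equation of $\ov C$. So the homomorphism is bijective in degree zero. Because $u^*v-uv^*=2i$, the unit is for each $k$ a sum of products of elements of degrees $k$ and $-k$. It follows that the homomorphism is bijective in all degrees. Thus $\cA_b\cong\cA$.

The map $(x,y)\mapsto(-x,-iy)$ shows that (iv) holds if and only if $(0,i)$ has infinite order on $\ov C$, that is, $\tau$ is not a root of unity. This is equivalent to (i) by Theorem \ref{class} and to (iii) by (\ref{bounded}). It implies (ii) by Theorem \ref{pos}(iii), and (ii) clearly implies (i).

For $b=1$ the double of $(0,1)$ has first coordinate $1/4$, so (iv) holds by the Nagell--Lutz theorem. For $b=0$ the point has order three. The argument of $\tau$ is a quotient of elliptic integrals and depends analytically on $b$. By these two cases it is not constant. This gives the last assertion.
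\end{proof}

{\bf Remark.} The set of parameters $b$ for which $\cA_b$ has (MP) is not semi-algebraic. Hence, even for smooth surfaces in $\R^4$ defined by one quadric and one quartic, neither the moment property nor the Positivstellensatz can be characterized by finitely many polynomial inequalities in the coefficients.

\end{document}
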